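# Good locally testable codes from one orbit of weight-three checks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufman and Lubotzky constructed good binary codes with a transitive automorphism group whose dual is spanned by the orbit of one check, of weight at most 4094. We obtain weight 3, which is optimal. Our codes also have relative distance $1/2-\varepsilon$, and the single orbit of checks is a 3-query local test with constant soundness. We also construct good codes of every rate below 1 that are defined by one orbit of a bounded-weight check under a simply transitive group.

## 1. Introduction

Codes are binary and linear unless stated otherwise. A family of codes is *good* if its rate and relative distance are bounded away from zero. It has *density* $w$ if the duals are spanned by words of weight at most $w$. It is *highly symmetric* if each code has a coordinate-transitive group of automorphisms, and one orbit of a bounded-weight word spans the dual. *Explicit* means constructible in time polynomial in the length. We write $\operatorname{dist}$ for relative Hamming distance.

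### Previous results

Answering a question of Kaufman and Wigderson [KW], Kaufman and Lubotzky [KL] constructed explicit highly symmetric good codes of density 4094. Their distance bound is a small constant, which was slightly improved by del Valle and Praeger [dVP]. Becker [Bec] reduced the density to 20, with codes defined by two orbits of checks under a simply transitive group. To my knowledge, 20 is the smallest density previously obtained for transitive good codes.

Good locally testable codes (LTCs) were constructed in [DELLM, PK]. Dinur, Liu and Zhang [DLZ] gave transitive codes that are good in one range of parameters and locally testable in another. Two recent works combine goodness, testability and symmetry.

* Gay and Jeronimo [GJ] construct good LTCs on which $\mathrm{SL}_2(\mathbb F_{2^r})$ acts with a bounded number of orbits of coordinates and of checks.
* Li [Li] constructs transitive good LTCs with $s$ queries and relative distance $\Omega(s^{-6})$, for $s$ a sufficiently large power of two.

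Neither theorem gives a single orbit of checks, three queries, or distance near $1/2$. The usual reduction to density 3 splits checks using auxiliary variables, and this destroys transitivity.

### New results

**Theorem 1.** *For every $\varepsilon\in(0,1/2)$ there are $\rho_0,\kappa_0>0$ and an explicit family of codes $\mathcal C\le\mathbb F_2^X$, with $|X|\to\infty$, as follows. Each code has a group $H$ of automorphisms and a set $\mathcal T$ of ordered triples of distinct coordinates, closed under reordering, such that:*

* **(a)** *$H$ is transitive on $X$ and on $\mathcal T$.*
* **(b)** *$\mathcal C=\{f: f(x)+f(y)+f(z)=0\text{ for all }(x,y,z)\in\mathcal T\}$.*
* **(c)** *The rate is at least $\rho_0$, and every nonzero codeword has relative weight in $[\frac12-\varepsilon,\frac12+\varepsilon]$.*
* **(d)** *For every $f\in\mathbb F_2^X$,*
$$\Pr_{(x,y,z)\in\mathcal T}[f(x)+f(y)+f(z)\ne0]\ \ge\ \kappa_0\operatorname{dist}(f,\mathcal C).$$

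*One can also arrange that a subgroup of $H$ is simply transitive on $X$.*

Density 3 is optimal. A code of density 2 is a direct sum of repetition codes, so its dimension times its minimum distance is at most its length. The constant $1/2$ is optimal by the Plotkin bound. The constants $\rho_0$ and $\kappa_0$ given by the proof are extremely small.

The second result treats high rate. It also replaces Becker's two orbits under a simply transitive group by one, at the cost of a larger constant density.

**Theorem 2.** *For every $\varepsilon\in(0,1)$ there is an explicit good family of codes $\mathcal C\le\mathbb F_2^H$, with $H$ a finite group, such that $\mathcal C$ has rate at least $1-\varepsilon$ and $\mathcal C^\perp$ is spanned by the left translates of one word of bounded weight.*

Theorem 1(d) uses a theorem from the preprint [GJ], stated in Section 6. Codes with all the other properties in Theorem 1, and the codes of Theorem 2, need only the classical results of [Mor] and [SS].

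### Method

We prove a transfer theorem that turns a code with boundedly many orbits of coordinates and checks into a code with one orbit of weight-three checks.

We first take a tensor power of the given code, on which a wreath product acts. Inside the wreath product we find four sets of generators, permuted by $S_4$, any three of which generate a group of bounded order. This gives four bounded windows such that every point of their union lies in at least three of them. We encode each window by the full-rank part of a Hadamard code. One orbit of three-term relations then forces both linearity within each window and consistency between windows.

The ideas borrowed are the linearity test [BLR], distance amplification by expanders [ABNNR], coset geometries with bounded links [KO], and the testability of tensor products of LTCs (Lemma 4).

## 2. Seeds and their tensor powers

A **seed** with parameters $(m,R,\rho,\delta,\kappa)$, all positive, consists of:

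* a finite group $G$ and elements $t_1,\dots,t_m\in G$, each of order at most $m$;
* an $\mathbb F_2$-space $\Sigma$ of dimension at most $m$;
* a subspace $C\le\Sigma^G$ invariant under left translation.

Let $B$ be the set of products of at most $R$ of the $t_i$, with repetitions allowed. In particular $1\in B$. We require:

* **(S1)** $\dim C\ge\rho|G|$.
* **(S2)** $\Pr_{g\in G}[c|_{gB}\neq0]\ge\delta$ for every nonzero $c\in C$.
* **(S3)** $\Pr_{g\in G}[w|_{gB}\notin C|_{gB}]\ge\kappa\operatorname{dist}(w,C)$ for every $w\in\Sigma^G$.

**Theorem 3 (transfer).** *Let $0<\eta<1/2$ and $k=72m+1$. From any seed one can construct $X,\mathcal C,H,\mathcal T$ satisfying Theorem 1(a) and (b), such that:*

1. *$\dim\mathcal C\ge\rho'|H|\ge\rho'|X|$, where $\rho'>0$ depends only on $m,R,\rho,\eta$, and $|H|\ge|G|$.*
2. *Every nonzero codeword has relative weight in $[\delta^k(\frac12-\eta),\ \frac12+\eta]$.*
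3. *Theorem 1(d) holds with a constant $\kappa_0>0$ depending only on $m,R,\delta,\kappa,\eta$.*

*For fixed $m,R,\eta$, the construction takes time polynomial in $|G|$.*

Sections 2–5 prove this theorem. In these sections, constants in $O(\cdot)$ depend only on $m,R,\delta,\kappa,\eta$.

Let $J$ be a set of size $k$. Put
$$D=C^{\otimes J}\le(\Sigma^{\otimes J})^{G^J},\qquad Q=B^J\subseteq G^J .$$
The following lemma is of a known kind (see [DSW, KP, GJ]). We include a proof.

**Lemma 4.** *Let $g$ be uniform in $G^J$.*

1. *$\Pr_g[d|_{gQ}\ne0]\ge\delta^k$ for every nonzero $d\in D$.*
2. *$\operatorname{dist}(w,D)=O\big(\Pr_g[w|_{gQ}\notin D|_{gQ}]\big)$ for every word $w$.*

*Proof.* (1) The map $c\mapsto(c|_{gB})_{g\in G}$ identifies $C$ with a code $\widehat C$ over $\Sigma^B$ of relative distance at least $\delta$. The word $(d|_{gQ})_g$ is a nonzero element of $\widehat C^{\otimes J}$. Its restriction to an axis-parallel line is a tuple of words of $\widehat C$, so it is zero or has relative weight at least $\delta$. Apply this in each of the $k$ directions in turn.

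(2) Regard $C$ as a binary code of length $n=|G|\dim\Sigma$, and write $|\cdot|$ for binary Hamming weight. By (S2), its minimum weight is at least $\alpha n$, where $\alpha=\delta/(m|B|)$.

Form a parity-check matrix $A$ by listing a basis of $(C|_{gB})^\perp$ for each $g\in G$. Its columns have weight $O(1)$. By (S3), $\ker A=C$, and every $y\in\operatorname{im}A$ has a preimage of weight at most $(m/\kappa)|y|$.

Let $A_j$ apply $A$ in direction $j$, and put $S=\sum_j|A_jw|$. Each entry of $A_jw$ is the value of a check of $D$ supported in a window $gQ$. Here $g_j$ is the group element indexing the row of $A$, and the other $g_i$ are the positions in the other directions. Only $O(1)$ entries are assigned to each $g$. It therefore suffices to show that $w$ is within $O(S)$ bits of $C^{\otimes k}$.

We use induction on the number $k$ of factors. The case $k=1$ is the preimage bound above. For $k>1$, view $w$ as an $n\times N$ matrix, where $N=n^{k-1}$. Replace each row by a nearest word of $D'=C^{\otimes(k-1)}$, and call the result $w'$. By induction $|w-w'|=O(S)$, and hence $|Aw'|=O(S)$.

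The rows of $Aw'$ lie in $D'$, which has minimum weight at least $\alpha^{k-1}N$. So $Aw'$ has $\nu=O(S/N)$ nonzero rows. If $3m\nu/\kappa\ge\alpha n$, then $nN=O(S)$ and we are done.

Otherwise, for each $y$ in the column space of $Aw'$, choose $\phi(y)$ with $A\phi(y)=y$ and $|\phi(y)|\le m\nu/\kappa$. The word $\phi(y)+\phi(y')+\phi(y+y')$ lies in $C$ and has weight less than $\alpha n$, so it is zero. Thus $\phi$ is linear, and we extend it to a matrix.

The matrix $w'+\phi Aw'$ has rows in $D'$ and columns in $C$, so it lies in $C^{\otimes k}$. Finally, $|\phi Aw'|\le Nm\nu/\kappa=O(S)$. ∎

## 3. The construction

### Four sets of generators

Call $1,2,3,4$ *colours*, and take
$$J=\{*\}\ \cup\ \big([m]\times S_4\times\{1,2,3\}\big).$$
For each $(i,\pi)\in[m]\times S_4$, draw the path with vertices $*,(i,\pi,1),(i,\pi,2),(i,\pi,3)$, and call it a *leg*. Colour its edges $\pi(1),\pi(2),\pi(3)$ in order. At its last vertex attach a loop with colour $\pi(4)$ and label $t_i$.

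Let $\Gamma=G^J\rtimes\mathrm{Sym}(J)$. Write $t^{(j)}\in G^J$ for the element with $t$ in coordinate $j$ and $1$ elsewhere. For each colour $a$, let $\Lambda_a\subseteq\Gamma$ consist of:

* the transpositions of the endpoints of the non-loop edges of colour $a$;
* the elements $t_i^{(j)}$, for the loops of colour $a$ with vertex $j$ and label $t_i$.

Let $P_a$ be the subgroup generated by $\bigcup_{b\ne a}\Lambda_b$.

**Lemma 5.** $|P_a|\le m^k\,k!$.

*Proof.* Delete all edges and loops of colour $a$. Each leg loses either its loop or an edge between its loop and $*$. So each remaining connected component $I$ carries at most one loop. Let $t_I$ be its label, or $1$ if there is no loop. Then
$$P_a\le\prod_I\big(\langle t_I\rangle^I\rtimes\mathrm{Sym}(I)\big),$$
and the bound follows. ∎

Embed $S_4$ in $\mathrm{Sym}(J)$ by letting $\tau$ fix $*$ and send $(i,\pi,j)$ to $(i,\tau\pi,j)$. Then $\tau\Lambda_a\tau^{-1}=\Lambda_{\tau(a)}$.

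### Windows

The group $\Gamma$ acts on the set $G^J$: the subgroup $G^J$ acts by left translation, and $\mathrm{Sym}(J)$ permutes coordinates. Since $\mathrm{Sym}(J)$ preserves $Q$, we have $g\sigma Q=gQ$ for $g\in G^J$ and $\sigma\in\mathrm{Sym}(J)$.

The group $\Gamma$ also acts linearly on $D$, by translating and permuting the tensor factors. This action satisfies $\operatorname{supp}(\gamma d)=\gamma\operatorname{supp}(d)$.

Let $M=D^*$, with the dual action. For $Y\subseteq G^J$, let $M(Y)$ be the annihilator of $\{d\in D:d|_Y=0\}$. Then $\gamma M(Y)=M(\gamma Y)$ and $M(Y\cup Y')=M(Y)+M(Y')$. Define
$$Y_a=P_aQ,\qquad W_a=\bigcup_{b\ne a}Y_b,\qquad E_a=M(Y_a),\qquad V_a=M(W_a)=\sum_{b\ne a}E_b .$$
Put $V=E_1+E_2+E_3+E_4$ and $h=\dim V$. By Lemma 5, $h$ is bounded in terms of $m$ and $R$. We will use four facts.

* **(F1)** $\tau V_a=V_{\tau(a)}$ for $\tau\in S_4$.
* **(F2)** $uW_a=W_a$ and $uV_a=V_a$ for $u\in\Lambda_a$, because $u\in P_b$ for all $b\neq a$.
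* **(F3)** $V_a+V_b=V$ whenever $a\ne b$.
* **(F4)** $Q\subseteq W_a$. In particular $V_a\ne0$, since $D$ is nonzero and translation invariant.

### Coordinates and checks

Let $U=\mathbb F_2^\ell$, where $\ell=4h+\lceil\log_2(1/\eta)\rceil$. For a vector space $E$, view $x\in E\otimes U$ as a linear map $E^*\to U$, and write $\langle x\rangle\le U$ for its image. Call $x$ *full* if this map is injective, and let $\mathrm{Full}(E)$ be the set of full elements.

Suppose $\dim E\le2h$. Then $\mathrm{GL}(U)$ is transitive on $\mathrm{Full}(E)$. By a union bound, the proportion of non-full elements is at most $2^{\dim E-\ell}\le\eta<1/2$. Consequently,
$$\text{an affine function on }E\otimes U\text{ that vanishes on }\mathrm{Full}(E)\text{ is zero.}\tag{1}$$

The group $H=\Gamma\times\mathrm{GL}(U)$ acts linearly on $M\otimes U$. Our coordinate set is the $H$-orbit
$$X=\bigcup_{\gamma\in\Gamma}\mathrm{Full}(\gamma V_1)\ \subseteq\ M\otimes U .$$
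By (F1), it contains $\mathrm{Full}(\gamma V_a)$ for every colour $a$.

Identify $(M\otimes U)^*$ with $D^\ell$. For $d\in D^\ell$, let $f_d$ be the restriction of this linear functional to $X$. Our code is
$$\mathcal C=\{f_d:d\in D^\ell\}.$$
It is $H$-invariant. We also view $d$ as a word on $G^J$ over the alphabet $(\Sigma^{\otimes J})^\ell$. By (1),
$$f_d=0\text{ on }\mathrm{Full}(\gamma V_a)\iff d=0\text{ on }\gamma W_a.\tag{2}$$

For distinct colours $a,b,c$, let
$$Z_{abc}=\{(v,v',v'')\in V_a\oplus V_b\oplus V_c:\ v+v'+v''=0\}.$$
This space has dimension at most $2h$, and by (F3) it projects onto each of the three summands. An element of $\mathrm{Full}(Z_{abc})$ is therefore a triple
$$(x,y,z)\in\mathrm{Full}(V_a)\times\mathrm{Full}(V_b)\times\mathrm{Full}(V_c)\quad\text{with}\quad x+y+z=0 .$$
Its entries are nonzero by (F4), and hence distinct.

The *tests at $\gamma$* are the triples $(\gamma x,\gamma y,\gamma z)$ with $(x,y,z)\in\mathrm{Full}(Z_{abc})$ for some distinct $a,b,c$. Let $\mathcal T$ be the set of tests at all $\gamma\in\Gamma$. It is closed under reordering, and every codeword passes every test.

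The group $S_4$ is transitive on ordered triples of distinct colours, and $\mathrm{GL}(U)$ is transitive on each $\mathrm{Full}(Z_{abc})$. So $\mathcal T$ is a single $H$-orbit. This proves (a).

### Weights and rate

Let $0\ne d\in D^\ell$. To sample a uniform point of $X$, choose $\gamma\in\Gamma$ uniformly and then a uniform point of $\mathrm{Full}(\gamma V_1)$.

By (F4) and Lemma 4(1), $d$ is nonzero on $\gamma W_1$ with probability at least $\delta^k$. In that case it defines a nonzero linear functional on $\gamma V_1\otimes U$. The relative weight of $f_d$ on $\mathrm{Full}(\gamma V_1)$ is then within $\eta$ of $1/2$. Otherwise this weight is zero. This proves Theorem 3(2), and shows that $d\mapsto f_d$ is injective.

It follows that $\dim\mathcal C=\ell(\dim C)^k\ge\rho^k|G|^k$. Since $|H|=|G|^k\,k!\,|\mathrm{GL}(U)|$, Theorem 3(1) holds.

The construction uses only linear algebra in polynomial dimension and an enumeration of $H$, so it takes polynomial time. It remains to prove Theorem 3(3), which also implies (b).

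## 4. The tests force local linearity

**Lemma 6.** *If $f:X\to\mathbb F_2$ passes all tests at $\gamma$, then there is $d\in D^\ell$ such that $f=f_d$ on $\mathrm{Full}(\gamma V_a)$ for all four colours $a$.*

*Proof.* By symmetry we may take $\gamma=1$. Fix a colour $a$ in Steps 1 and 2.

**Step 1.** *Let $x\in\mathrm{Full}(V_a)$, and let $U_0\le U$ satisfy $\dim U_0\le2h$ and $\langle x\rangle\cap U_0=0$. Then $f$ is affine on the coset $x+V_a\otimes U_0$.*

The hypothesis says that $x$ is injective modulo $U_0$. Every point of the coset has this property, so in particular the coset lies in $\mathrm{Full}(V_a)$.

Take $\xi\in E_e\otimes U_0$ and $\xi'\in E_{e'}\otimes U_0$, where $e,e'\ne a$ and possibly $e=e'$. Since there are four colours, we can choose distinct $b,c\ne a$ with $b\ne e$ and $c\ne e'$. Then $(\xi,\xi,0)$ and $(\xi',0,\xi')$ lie in $Z_{abc}\otimes U_0$.

The surjection $Z_{abc}\to V_a$ embeds $V_a^*$ in $Z_{abc}^*$. As $\dim(U/U_0)\ge2h\ge\dim Z_{abc}$, the map $x$ extends to a map $Z_{abc}^*\to U$ that is injective modulo $U_0$. This extension is a test $(x,y,z)$, and it remains a test after adding any element of $Z_{abc}\otimes U_0$. So the following are tests:
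$$(x,y,z),\quad(x+\xi,\,y+\xi,\,z),\quad(x+\xi',\,y,\,z+\xi'),\quad(x+\xi+\xi',\,y+\xi,\,z+\xi').$$
Adding their four equations gives
$$f(x)+f(x+\xi)+f(x+\xi')+f(x+\xi+\xi')=0 .$$

This identity holds at every point of the coset, for all $\xi,\xi'$ in the set $\bigcup_{e\ne a}E_e\otimes U_0$. That set spans $V_a\otimes U_0$. Hence the first difference of $f$ in each of these directions is constant on the coset, and $f$ is affine there.

**Step 2.** *On $\mathrm{Full}(V_a)$ we have $f=\lambda_a+\mu_a$, for a linear functional $\lambda_a$ on $V_a\otimes U$ and a constant $\mu_a$.*

Since $\ell\ge4h$, for any subspace of $U$ of dimension at most $3h$ there is a full element whose image meets it trivially. Given $\xi\in V_a\otimes U$, choose a full $x$ with $\langle x\rangle\cap\langle\xi\rangle=0$, and set
$$\lambda_a(\xi)=f(x+\xi)+f(x).$$

We check that another choice $x'$ gives the same value. Suppose first that the sum $\langle x\rangle+\langle x'\rangle+\langle\xi\rangle$ is direct. Since $x'$ is injective, $U_0=\langle\xi\rangle+\langle x+x'\rangle$ meets $\langle x\rangle$ trivially. Step 1 then gives
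$$f(x+\xi)+f(x)=f(x'+\xi)+f(x').$$
In general, compare both $x$ and $x'$ with a full $x''$ whose image meets $\langle x\rangle+\langle x'\rangle+\langle\xi\rangle$ trivially.

Step 1 with $U_0=\langle\xi\rangle+\langle\xi'\rangle$ shows that $\lambda_a(\xi+\xi')=\lambda_a(\xi)+\lambda_a(\xi')$.

If $x,x'$ are full and $\langle x\rangle\cap\langle x'\rangle=0$, then also $\langle x\rangle\cap\langle x+x'\rangle=0$. So $f(x)+f(x')=\lambda_a(x)+\lambda_a(x')$. Any two full elements can be compared in this way with a common third. Thus $f+\lambda_a$ is constant on $\mathrm{Full}(V_a)$.

**Step 3.** By Step 2 and (1), for all distinct $a,b,c$ we have
$$\lambda_a(x)+\lambda_b(y)+\lambda_c(z)+\mu_a+\mu_b+\mu_c=0\quad\text{for all }(x,y,z)\in Z_{abc}\otimes U .$$
Taking $x=y=z=0$ shows that any three of the four constants sum to zero. So all four are equal, and hence zero.

Taking $(x,x,0)$ shows that $\lambda_1$ and $\lambda_2$ agree on $(V_1\cap V_2)\otimes U$. They therefore have a common linear extension $d$ to $M\otimes U$.

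Finally, let $c\in\{3,4\}$ and $z\in V_c\otimes U$. By (F3), $z=x+y$ with $x\in V_1\otimes U$ and $y\in V_2\otimes U$. Then $\lambda_c(z)=\lambda_1(x)+\lambda_2(y)$, so $d$ extends $\lambda_c$ too. ∎

## 5. Soundness

Let $f:X\to\mathbb F_2$ fail a fraction $\theta$ of the tests in $\mathcal T$. We show that $\operatorname{dist}(f,\mathcal C)=O(\theta)$.

Call $\gamma\in\Gamma$ *valid* if $f$ passes all tests at $\gamma$. A uniform test at a uniform $\gamma$ is uniform in $\mathcal T$, because its distribution is $H$-invariant. There are at most $24\cdot2^{2h\ell}$ tests at each $\gamma$. So the fraction of invalid $\gamma$ is $O(\theta)$.

For valid $\gamma$, choose $d_\gamma\in D^\ell$ by Lemma 6. For invalid $\gamma$, put $d_\gamma=0$. By (F2) and (2),
$$\gamma,\gamma u\text{ valid and }u\in\Lambda_a\quad\Longrightarrow\quad d_\gamma=d_{\gamma u}\text{ on }\gamma W_a=\gamma uW_a.\tag{3}$$
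This set contains $\gamma Q$, $\gamma uQ$, and $\gamma Y_b$ for every $b\ne a$.

Define a word $w$ on $G^J$ by $w(g)=d_g(g)$. Call $g\in G^J$ *clean* if $gq\sigma$ is valid for all $q\in Q$ and $\sigma\in\mathrm{Sym}(J)$. Both $|Q|$ and the index $[\Gamma:G^J]=k!$ are bounded. Hence all but an $O(\theta)$ fraction of $g$ are clean.

**Claim.** *If $g$ is clean, then $d_{g\sigma}=w$ on $gQ$ for every $\sigma\in\mathrm{Sym}(J)$.*

*Proof.* Let $g'\in gQ$, so that all the elements $g'\sigma$ are valid. The coloured graph on $J$ is connected, so its edge transpositions generate $\mathrm{Sym}(J)$. Since $g'\sigma Q=g'Q$, repeated use of (3) gives
$$d_{g'\sigma}=d_{g'}\ \text{ on }g'Q,\quad\text{for all }\sigma.\tag{4}$$

Suppose next that $g'$ and $g''=g't_i^{(j)}$ both lie in $gQ$. Choose a loop generator $u$ with label $t_i$, and choose $\sigma$ with $\sigma u\sigma^{-1}=t_i^{(j)}$. Then $g''\sigma=g'\sigma u$. By (3) and (4),
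$$d_{g'}=d_{g'\sigma}=d_{g''\sigma}=d_{g''}\quad\text{on }g'Q\cap g''Q .$$

Now fix $q\in Q$ and write each coordinate $q_j$ as a product of at most $R$ of the $t_i$. Move from $g$ to $gq$ by appending these letters one at a time. Prefixes and suffixes of these products lie in $B$. So every intermediate point $g'$ satisfies both $g'\in gQ$ and $gq\in g'Q$. It follows that
$$d_g(gq)=d_{gq}(gq)=w(gq).$$
Together with (4), this proves the claim. ∎

By the claim, $w|_{gQ}\in D^\ell|_{gQ}$ for all but an $O(\theta)$ fraction of $g$. Apply Lemma 4(2) to each of the $\ell$ components of $w$. This gives $d\in D^\ell$ with $\operatorname{dist}(w,d)=O(\theta)$.

Call $\gamma=g\sigma$ *correct* if $g$ is clean and $w=d$ on $gQ$. A correct $\gamma$ is valid, and satisfies $d_\gamma=d$ on $\gamma Q$. The fraction of incorrect $\gamma$ is $O(\theta)$. By Lemma 5 and a union bound, for all but an $O(\theta)$ fraction of $\gamma$, every element of $\gamma(P_2\cup P_3\cup P_4)$ is correct.

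Fix such a $\gamma$, a colour $b\ne1$, and $p\in P_b$. Write $p$ as a product of generators whose colours differ from $b$. Each partial product $p'$ satisfies $\gamma p'Y_b=\gamma Y_b$. Repeated use of (3) therefore gives $d_\gamma=d_{\gamma p}$ on $\gamma Y_b$. In particular,
$$d_\gamma=d_{\gamma p}=d\quad\text{on }\gamma pQ .$$
As $b$ and $p$ vary, these sets cover $\gamma W_1$. By (2), $f=f_{d_\gamma}=f_d$ on $\mathrm{Full}(\gamma V_1)$.

A uniform point of $\mathrm{Full}(\gamma V_1)$, for uniform $\gamma$, is uniform in $X$. Hence $\operatorname{dist}(f,f_d)=O(\theta)$. This completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 1

Let $G_r=\mathrm{SL}_2(\mathbb F_{2^r})$. We quote two results.

**Theorem A** (Morgenstern [Mor], the case $q=2$). *For all large even $r$, the group $G_r$ has an explicit symmetric generating set $S_0$ of size 3 such that every adjacency eigenvalue of the Cayley graph, other than the top one, has absolute value at most $2\sqrt2$.*

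**Theorem B** (Gay and Jeronimo [GJ], part of the theorem stated in their Section 1.1). *There are a finite field $\mathbb K$ of characteristic two, positive integers $b_0,h_0,w_0,k_0$, and constants $\Delta,\sigma_0>0$ with the following property. For every sufficiently large multiple $r$ of $2k_0$, there is a $\mathbb K$-linear code $C\le\mathbb K^{[b_0]\times G_r}$, invariant under left translation, of rate at least $1/b_0$ and relative distance at least $\Delta$. It has a list of $h_0$ linear checks of weight at most $w_0$, computable in time polynomial in $|G_r|$. A uniformly random translate of a uniformly random check accepts every codeword, and rejects each word $y$ with probability at least $\sigma_0\operatorname{dist}(y,C)$.*

**The seed.** View this code $C$ as an $\mathbb F_2$-subspace of $\Sigma^{G_r}$, where $\Sigma=\mathbb K^{b_0}$. Then (S1) holds with $\rho=1$. Every nonzero codeword has at least $\Delta|G_r|$ nonzero $\Sigma$-symbols.

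Let $S_1\subseteq G_r$ be the set of at most $h_0w_0$ group elements occurring in the checks. Every element of $\mathrm{SL}_2$ over a field is a product of at most four elementary unipotent matrices. In characteristic two, these have order at most 2.

Factor each element of $S_0\cup S_1$ in this way, and let $t_1,\dots,t_m$ list the factors. Pad the list with identities so that $m\ge\max(2,\dim\Sigma)$ and $m$ does not depend on $r$. This fixes $k=72m+1$ **before** $R$ is chosen.

For $R\ge4$ we have $S_1\subseteq B$, so (S3) holds with $\kappa=\sigma_0/b_0$.

The set $B$ also contains the ball of radius $\lfloor R/4\rfloor$ in the Cayley graph of Theorem A. In a family of expanders, the $n$-neighbourhood of any set of density at least $\Delta$ has density tending to 1 as $n\to\infty$, uniformly over the family. Apply this to the support of a codeword. It shows that for some $R$ independent of $r$, (S2) holds with $\delta^k\ge1-\varepsilon$.

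Now apply Theorem 3 with $\eta=\varepsilon/2$. We have
$$\delta^k\big(\tfrac12-\eta\big)\ge\tfrac12(1-\varepsilon)^2\ge\tfrac12-\varepsilon ,$$
so (a)–(d) hold. Since $|X|\ge\dim\mathcal C\ge\rho'|G_r|$, the lengths tend to infinity and the family is explicit.

**A simply transitive subgroup.** Identify $X$ with $H/H_0$, where $H_0$ is a point stabilizer. Since $|X|\ge\dim\mathcal C\ge\rho'|H|$, we have $|H_0|\le1/\rho'$.

Pull the code back along $H\to X$, and take as tests all lifts of triples in $\mathcal T$. Relative weights are unchanged, and the rate is at least $\rho'$. The left translations by $H$ act simply transitively on the new coordinates. Together with the permutations within fibres, they generate a group of automorphisms that is transitive on the lifted tests.

Suppose a word fails a fraction $\theta$ of the lifted tests. A test whose first entry lies in a nonconstant fibre fails with probability at least $1/|H_0|$. So at most a fraction $|H_0|\theta$ of the fibres are nonconstant. Making them constant changes at most that fraction of the word, and raises the failure probability by at most $3|H_0|\theta$. Property (d) for $\mathcal C$ now gives (d), and hence (b), for the lifted code. ∎

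## 7. Expander codes and the proof of Theorem 2

### A classical seed

Fix $\varepsilon\in(0,1)$, and let $G=G_r$ with $r$ large and even. By the Gilbert–Varshamov bound, there is $\delta_0>0$ such that for every large $p$ some code $C_0\le\mathbb F_2^p$ has codimension at most $\varepsilon p/4$ and relative distance at least $\delta_0$.

Fix such a code with $p=3^n$, where $\lambda=(2\sqrt2/3)^n<\delta_0$. Let $s_1,\dots,s_p$ list the products of $n$ elements of $S_0$, with multiplicity. Put
$$C=\big\{c\in(\mathbb F_2^p)^G:\ (c_i(g))_i\in C_0\ \text{ and }\ (c_i(gs_i))_i\in C_0\ \text{ for all }g\in G\big\}.$$

This is a Tanner code on a $p$-regular bipartite multigraph whose second largest normalized eigenvalue is at most $\lambda$. By the Sipser–Spielman bound [SS], such a code has relative distance at least $(\delta_0-\lambda)^2$. It is defined by at most $\varepsilon p/2$ orbits of checks, so $\dim C\ge(1-\varepsilon/2)p|G|$.

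**Theorem 1 without (d) does not need Theorem B.** Use this code in Section 6, with $S_1=\{1,s_1,\dots,s_p\}$. Condition (S3) holds trivially with $\kappa=1/|G|$. In Theorem 3, only the soundness constant depends on $\kappa$, so all the other conclusions are unchanged.

### Proof of Theorem 2

The checks of $C$ form at most $p$ orbits. Padding with zero columns, we can therefore write
$$C=\{c\in\mathbb F_2[G]^p:cA=0\},$$
where $A$ is a $p\times p$ matrix over $\mathbb F_2[G]$ with entries supported on $\{1,s_1^{-1},\dots,s_p^{-1}\}$.

Fix a prime $q\ge2/\varepsilon$ with $q\equiv1\pmod{2p}$. Let $K$ be the group of invertible affine maps of $\mathbb F_q$, which has order $q(q-1)$. Let $e_0\in\mathbb F_2[K]$ be the sum of all translations. Since $q$ is odd, $e_0$ is a central idempotent. Put $e_1=1+e_0$. We have $\dim e_0\mathbb F_2[K]=q-1$, so $\dim e_1\mathbb F_2[K]=(q-1)^2$.

Consider the $K$-module of functions $\mathbb F_q\to\mathbb F_2$ with sum zero. It has dimension $q-1$ and is killed by $e_0$. Over $\overline{\mathbb F}_2$ it is the sum of the $q-1$ distinct nontrivial characters of the translation subgroup, and $K$ permutes these transitively. So the module is absolutely irreducible. Burnside's theorem and the dimension count give
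$$e_1\mathbb F_2[K]\cong\mathrm{Mat}_{q-1}(\mathbb F_2).$$

For $H=G\times K$ we obtain an isomorphism of algebras
$$\mathbb F_2[H]\ \cong\ \mathrm{Mat}_{q-1}(\mathbb F_2[G])\ \times\ e_0\mathbb F_2[H].$$
It acts separately on the coefficient of each $g\in G$, so it preserves the set of $g$ with nonzero coefficient.

Let $z\in\mathbb F_2[H]$ correspond to the pair $(\operatorname{diag}(A,\dots,A),\,e_0)$, with $(q-1)/p$ diagonal blocks. Its weight is at most $(p+1)|K|$. Define
$$\mathcal C=\{f\in\mathbb F_2[H]:fz=0\}.$$
Since $(fz)(x)=\sum_s f(xs)z(s^{-1})$, the dual of $\mathcal C$ is spanned by the left translates of the single word $s\mapsto z(s^{-1})$.

Under the isomorphism, $\mathcal C$ consists of the pairs $(F,0)$ in which each row of $F$ is a concatenation of $(q-1)/p$ words of $C$. Its rate is therefore
$$\frac{(q-1)^2\dim C}{p\,q(q-1)|G|}\ \ge\ \Big(1-\frac1q\Big)\Big(1-\frac\varepsilon2\Big)\ \ge\ 1-\varepsilon .$$
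A nonzero $F$ contains a nonzero word of $C$, so it has nonzero coefficient at no fewer than $(\delta_0-\lambda)^2|G|$ elements of $G$. Hence $\mathcal C$ has relative distance at least $(\delta_0-\lambda)^2/|K|$. The parameters $p$ and $q$ do not depend on $r$, and letting $r\to\infty$ proves the theorem. ∎
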